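\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\gf}{generating function}
\def\cqfd{\par\nopagebreak\rightline{\vrule height 3pt width 5pt depth 2pt}\medbreak}

\newtheorem{Theorem}{Theorem}
\newtheorem{Propo}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{\bf Walks avoiding a half-line:\\ real avoidance and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider lattice walks that start from the origin, take their steps in a finite set $\St$, and stay away from the negative $x$-axis. In the plane, if only the vertices of the walk are constrained, the logarithm of the \gf\ is D-finite for every $\St$. Bousquet-M\'elou, who proved this, asked what happens when the walk is also forbidden to cross the half-line, and what happens in higher dimension.

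We answer both questions for all sets $\St$ that do not lie in a half-space, with arbitrary positive weights. For plane walks that neither touch nor cross the half-line, divide the vertical moves by their g.c.d., and let $h$ be the difference between the largest and the smallest. The \gf\ by length and endpoint is algebraic if $h=2$. If $h=3$, it is not D-finite, but it is differentially algebraic in the variable that records the abscissa. If $h\ge 4$, it satisfies no algebraic differential equation, either in this variable or in the length variable.

In dimension $d\ge3$, the \gf\ by length and endpoint is differentially transcendental for every $\St$. In dimension three, this holds even for the univariate series that counts walks by length only.
\end{abstract}

\section{Introduction}

Take the walks on the square lattice that leave the origin and never come back to the half-line $\cH=\{(k,0):k\le0\}$. Bousquet-M\'elou and Schaeffer~\cite{BMS} discovered that their length \gf\ is algebraic:
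$$
\frac{(1+\sqrt{1+4t})^{1/2}(1+\sqrt{1-4t})^{1/2}}{2(1-4t)^{3/4}}=1+3t+9t^2+34t^3+\cdots
$$
Here are two variations on this problem. In the first, the walker is a chess knight, who may neither land on the half-line nor fly over it; we count its walks by length and endpoint. In the second, we keep unit steps but move to the cubic lattice, where the length \gf\ begins
\begin{equation}\label{cubic}
1+5t+25t^2+146t^3+\cdots
\end{equation}
We shall prove that neither series satisfies an algebraic differential equation, linear or not.

Both variations come from the last section of~\cite{BM}. That paper solves the plane model for an arbitrary set of steps $\St$, under the convention that only the \emph{vertices} of the walk have to avoid $\cH$. The solution is a canonical (Wiener--Hopf) factorization of an algebraic series, and its logarithm is always D-finite. The paper conjectures that the solution is algebraic only when no step can jump over the axis. Rubey~\cite{Rubey} proved this for a family of product sets, and we do not return to that conjecture here. We are concerned with two other questions, for which it is not even clear that a differential equation exists.
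\begin{itemize}
\item What is the nature of the \gf\ under \emph{real avoidance}, that is, when the walk is also forbidden to cross $\cH$ \cite[Section~9.3]{BM}?
\item In dimension $d\ge3$, the series to be factored is D-finite. Are its canonical factors described by differential equations \cite[Section~9.4]{BM}?
\end{itemize}

We answer these questions for all sets of steps that do not lie in a half-space. No genericity is required, and steps may carry arbitrary positive weights. In the table below, $t$ records the length and $x$ the final abscissa. The integer $h$ is the difference between the largest and smallest vertical moves, once these have been divided by their g.c.d.
\begin{center}
\begin{tabular}{l|l}
Model & Generating function\\ \hline
plane, real avoidance, $h=2$ & algebraic \cite{BM}\\
plane, real avoidance, $h=3$ & not D-finite, but D-algebraic in $x$\\
plane, real avoidance, $h\ge4$ & D-transcendental in $x$ and in $t$\\
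dimension $d\ge3$ & D-transcendental in $t$\\
dimension $3$, by length only & D-transcendental
\end{tabular}
\end{center}
In particular,
\begin{center}
\emph{the nature of a real avoidance model depends on a single integer.}
\end{center}
This should be compared with walks in a quadrant. There, the classification of small step models depends on a group and on finer conditions~\cite{BMM,KR,DHRS}, and large steps are much harder~\cite{BBM}. For the cubic lattice, the closest earlier result that we know is Lawler's estimate $6^n/\sqrt{\log n}$ for the coefficients of~\eqref{cubic}, see~\cite{Lawler}. It does not exclude non-linear equations.

\medskip
Here is how the paper is organized. Section~\ref{sec:prelim} fixes the notation and contains a linearization lemma, which turns a non-linear equation into a linear one. Arguments of this kind underlie the Galois theory of~\cite{HS}, applied to quadrant walks in~\cite{DHRS}. The version we need is elementary.

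In Section~\ref{sec:real}, we translate real avoidance into an interpolation problem at the roots of the kernel. This is a matrix Wiener--Hopf problem, and no general method is known for solving such problems~\cite{KAMR}. We do not solve ours. Instead, we continue its solution analytically, following an idea of Hurd~\cite{Hurd} developed by Shanin and Doubravsky~\cite{SD}. The positivity of the weights provides, for every set of steps, loops whose effect can be computed exactly. Section~\ref{sec:class} derives the classification from two of these loops.

Section~\ref{sec:high} treats all dimensions $d\ge3$. There, the obstruction comes from the volume of the sublevel sets of the step polynomial, which grows like a power of a logarithm.

These proofs move the variable $x$, and thus say nothing about a series like~\eqref{cubic}. In Section~\ref{sec:three} we deal with such series in dimension three. We show that their dominant singularity hides a quotient of Gamma functions, and conclude with \'Ecalle's alien derivations. Section~\ref{sec:further} lists what we have not been able to settle.

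\section{Preliminaries}\label{sec:prelim}

\subsection{Walks: definitions and notation}

Let $\St$ be a finite subset of $\zs^d$, with $d\ge2$. Each step carries a positive weight, and the weight of a walk is the product of the weights of its steps. Walks start from the origin, and $\cH$ is the closed negative half of the first axis. The variable $t$ records the length, $x$ the first coordinate of the endpoint, and $y=(y_1,\ldots,y_{d-1})$ the other coordinates. Let $P(x,y)$ be the Laurent polynomial that counts the weighted steps. The \emph{kernel} is $K=1-tP$.

We make two assumptions throughout. First, $\St$ lies in no closed half-space whose boundary contains the origin. This discards the degenerate models. Second, $\St$ generates $\zs^d$. This costs nothing: the lattice generated by $\St$ has a basis whose first vector lies on the positive $x$-axis, and passing to this basis preserves $\cH$ and amounts to a monomial change of variables. In the plane, it divides the vertical moves by their g.c.d. We are also free to multiply the variables by positive constants, since this only changes the weights.

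As a function of $(\log x,\log y)\in\rs^d$, the polynomial $P$ has a positive definite Hessian and tends to infinity at infinity. Hence
$$\hat P(x)=\min_{y>0}P(x,y)$$
is analytic for $x>0$, has a positive second derivative in $\log x$, and tends to infinity at $0$ and $\infty$. For $0<t<1/\min\hat P$, the equation $t\hat P(x)=1$ has two positive solutions $x_-(t)<x_+(t)$, both simple. They are analytic in $t$, and tend to $0$ and $\infty$ respectively as $t\to0$.

\subsection{Classes of functions}

Let $\partial$ denote $\partial/\partial x$ or $\partial/\partial t$. A series or a germ $F$ is \emph{D-algebraic} in the corresponding variable if $F,\partial F,\partial^2F,\ldots$ satisfy a non-trivial polynomial equation whose coefficients are rational in all variables. It is \emph{D-finite} in this variable if the equation can be taken linear and homogeneous. It is \emph{D-transcendental} if it is not D-algebraic.

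D-finite functions form a ring that contains the algebraic functions. D-algebraic functions form a field, closed under derivation, integration and exponentiation. One gets the same field if the coefficients of the equation may be arbitrary \emph{constants}, that is, functions killed by $\partial$.

All our series converge in an open set, so it does not matter whether we regard them as formal or analytic. A differential equation with rational coefficients is preserved by analytic continuation. We write $\tau F$ for the continuation of a germ $F$ along a loop $\tau$, and we compose loops as operators.

\subsection{A linearization lemma}

\begin{Lemma}\label{lem:lin}
Let $F$ be a D-algebraic germ in $x$ and $t$. There exists a non-zero linear operator $\cL=\sum_i l_i\partial^i$, with coefficients in $\cs(x,t)[F,\partial F,\ldots]$, that kills every germ $\omega$ for which there is a loop $\tau$ with one of the following properties:
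\begin{enumerate}
\item $\tau F=F+\omega$ and $\tau\omega=\omega$;
\item $\tau F=F+(\nu-1)\omega$, $\tau\omega=\nu\omega$ and $\tau\nu=\nu$, where $\nu$ is a non-zero germ that is not a root of unity.
\end{enumerate}
\end{Lemma}
{\bf Proof.}
Let $Q(Z_0,Z_1,\ldots)$ be a non-zero polynomial over $\cs(x,t)$, of minimal total degree, such that $Q[F]:=Q(F,\partial F,\ldots)=0$. Set $l_i=(\partial Q/\partial Z_i)[F]$. By minimality, $\cL\ne0$.

In the first case, $Q[F+j\omega]=Q[\tau^jF]=0$ for all $j\ge0$. This is a polynomial in $j$, in which the coefficient of $j$ is $\cL\omega$.

In the second case, $\tau^jF=F-\omega+\nu^j\omega$. Now $\partial^i(\nu^j\omega)$ is $\nu^j$ times a polynomial in $j$ with constant term $\partial^i\omega$. Hence
$$0=Q[\tau^jF]=\sum_k c_k(j)\nu^{kj},$$
where the $c_k$ are polynomials in $j$, and $\sum_kc_k(0)\kappa^k=Q[F-\omega+\kappa\omega]$ for all $\kappa\in\cs$. The sequences $(j^i\nu^{kj})_{j\ge0}$ are linearly independent over the field of germs, so all the $c_k$ vanish. It remains to differentiate $Q[F-\omega+\kappa\omega]=0$ at $\kappa=1$.
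\cqfd

\section{Real avoidance as an interpolation problem}\label{sec:real}

In this section and the next, $d=2$. We draw a walk as a polygonal line, and call it \emph{legal} if this line meets $\cH$ only at time $0$. Let $S(x,y;t)$ be the \gf\ of legal walks, and let $N=KS$. Write
$$P=\sum_{j=-m}^{M}A_j(x)y^j,\qquad A_{-m}A_M\neq0,\qquad h=m+M.$$
Both $m$ and $M$ are positive.

\subsection{The functional equation}

After rescaling $x$, we may assume that $A_{-m}A_M$ has no zero on the unit circle. For $x$ near this circle and $t\neq 0$ small, $K$ has $h$ distinct roots in $y$. There are $m$ \emph{small} roots, equivalent to the determinations of $(tA_{-m})^{1/m}$, and $M$ \emph{large} roots, equivalent to those of $(tA_M)^{-1/M}$. We denote these two sets by $I$ and $J$.

Taking germs in $x$ and $t$ as scalars, define
$$\cV^-=\langle1,y^{-1},\ldots,y^{1-m}\rangle,\qquad \cV^+=\langle1,y,\ldots,y^{M-1}\rangle,\qquad \cV=\cV^-+\cV^+.$$
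The Lagrange bases of $\cV^-$ and $\cV^+$ consist respectively of the elements
\begin{equation}\label{lagrange}
e_Y=\prod_{Z\in I\setminus\{Y\}}\frac{1-Z/y}{1-Z/Y}\quad(Y\in I),\qquad
e_Y=\prod_{Z\in J\setminus\{Y\}}\frac{1-y/Z}{1-Y/Z}\quad(Y\in J).
\end{equation}
Since $\cV^-\cap\cV^+=\langle1\rangle$, the only linear relation between these $h$ elements is
\begin{equation}\label{relation}
\sum_{Y\in I}e_Y=\sum_{Y\in J}e_Y .
\end{equation}
For a Laurent polynomial $f$ in $y$, we form the difference of its two interpolants:
$$G_If=\sum_{Y\in I}f(Y)e_Y-\sum_{Y\in J}f(Y)e_Y .$$
The same definitions make sense for any partition of the roots into sets of sizes $m$ and $M$. All the maps $G_I$ have image $\cV$. They also have the same kernel, formed of the $f$ that take the same value at all roots. Thus $G_{I_1}G_{I_2}^{-1}$ is a well-defined automorphism of $\cV$.

\begin{Propo}[The interpolation formula]\label{prop:interp}
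For $t$ small, $N$ belongs to $\cV$, and its coefficients are meromorphic for $|x|\ge1$, including at infinity. Moreover $N=G_If$, where $f$ is a Laurent polynomial in $y$ whose coefficients are meromorphic for $|x|\le1$.
\end{Propo}
{\bf Proof.}
All the series below converge near $|x|=|y|=1$. Adding a step to a legal walk shows that $1-N$ counts the walks that become illegal at their last step. Such a walk ends at an ordinate between $1-m$ and $M-1$, and at an abscissa that is bounded from above. This gives the first statement.

Split $S=S_{>0}+S_{\le0}$ according to the final ordinate, and let $U=KS_{>0}$ and $V=KS_{\le0}$. Since $U+V=N$, both are Laurent polynomials in $y$. We use the superscripts $+$, $0$ and $-$ for the parts with positive, zero and negative exponents of $y$.

The series $U^+$ counts the legal walks whose last step goes from an ordinate $\le0$ to an ordinate $>0$. The series $V^-$ counts those whose last step goes from an ordinate $>0$ to an ordinate $<0$. In both cases the last step meets the axis at a non-negative abscissa, so the final abscissa is bounded from below. Hence the coefficients of
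$$f=V^--U^+$$
are meromorphic for $|x|\le1$.

As $S_{>0}$ converges for $|y|\le1$, the polynomial $U$ vanishes on $I$. Therefore $f$ agrees on $I$ with $f+U=N^-+U^0$, which lies in $\cV^-$. Likewise $V$ vanishes on $J$, so $f$ agrees on $J$ with $f-V=-V^0-N^+$, which lies in $\cV^+$. The difference of these two interpolants is $N$.
\cqfd

Since $S=N/K$, the series $S$ is D-finite, or D-algebraic, in $x$ or in $t$, if and only if all coefficients of $N$ are. (To recover these coefficients, specialize $y$ at $h-1$ generic values.)

\subsection{Exchanging two roots}

\begin{Lemma}\label{lem:exchange}
Let $a\in I$ and $b\in J$, and let $\tilde I$ be obtained from $I$ by replacing $a$ by $b$. Put $\lambda=e_a(b)$ and $\mu=e_b(a)$. Then $g=G_{\tilde I}G_I^{-1}$ is given by
$$gv=v-\frac{v(b)}{\lambda}\,e_a-\frac{v(a)}{\mu}\,e_b .$$
In particular,
\begin{equation}\label{values}
(gv)(a)=-v(b)/\lambda,\qquad (gv)(b)=-v(a)/\mu,
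\end{equation}
and $g^2$ acts on $\Pi=\langle e_a,e_b\rangle$ as the scalar $\nu=1/(\lambda\mu)$. If $\nu\ne1$, then
$$g^2=1+(\nu-1)p,$$
where $p$ is the projection that sends $v$ to the unique element of $\Pi$ that agrees with $v$ at $a$ and $b$.
\end{Lemma}
{\bf Proof.}
Write $v=G_If=\alpha-\beta$, where $\alpha$ and $\beta$ are the two interpolants of $f$. The exchange adds to $\alpha$ an element of $\cV^-$ that vanishes on $I\setminus\{a\}$, hence a multiple of $e_a$. The value of this element at $b$ is $f(b)-\alpha(b)=-v(b)$. Similarly, it adds to $\beta$ the multiple of $e_b$ whose value at $a$ is $f(a)-\beta(a)=v(a)$. This gives the formula for $g$, and~\eqref{values} follows.

We find $ge_a=-e_b/\mu$ and $ge_b=-e_a/\lambda$, while $g$ fixes every $v$ that vanishes at $a$ and $b$. When $\lambda\mu\neq1$, these $v$ form a complement of $\Pi$.
\cqfd

\subsection{Analytic continuation}

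Fix a small $t_0>0$. We consider germs at $(x,t)=(1,t_0)$, and continue them along loops of the $x$-sphere, with $t=t_0$. These loops avoid the finite set $\Sigma$ formed of $0$, $\infty$, and the zeros of $A_{-m}A_M$ and of the discriminant of $y^mK$. Each loop permutes the roots.

A loop is \emph{inner} if it stays in $|x|\le1$, and \emph{outer} if it stays in $|x|\ge1$. Every loop is homotopic to a product of inner and outer loops. By Proposition~\ref{prop:interp}, inner loops fix $f$ and outer loops fix $N$. Hence
\begin{equation}\label{monodromy}
\sigma N=N\quad(\sigma\text{ outer}),\qquad \sigma N=G_{\sigma I}G_I^{-1}N\quad(\sigma\text{ inner}).
\end{equation}
Thus $N$ can be continued along every loop, and each of its branches is obtained by applying to $N$ a product of maps $G_{I_1}G_{I_2}^{-1}$.

We do not know in general which permutations of the roots occur. The next lemma provides those that we need. At $(1,t_0)$, the kernel has exactly two positive roots, $a\in I$ and $b\in J$. When $t$ turns once around $0$, the sets $I$ and $J$ undergo an $m$-cycle and an $M$-cycle. Let $a'$ and $b'$ be the images of $a$ and $b$. Then $a'\ne a$ unless $m=1$, and $b'\neq b$ unless $M=1$. We attach $\lambda,\mu,\nu,g,\Pi,p$ to the pair $(a,b)$, and use primes for the pair $(a',b')$.

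\begin{Lemma}\label{lem:loops}
Assume that $t_0$ is small enough.
\begin{enumerate}
\item There exist an inner loop and an outer loop that exchange $a$ and $b$ and preserve the sets $I\setminus\{a\}$ and $J\setminus\{b\}$. The same holds for $a'$ and $b'$.
\item At $x=1$, we have $\lambda\to1/m$ and $\mu\to1/M$ as $t\to0$. If $h\ge3$, then $\partial\nu\neq0$ and $\partial\nu'\ne0$, for both derivations $\partial$.
\item The values of $N(a)$ and $N(b)$ at $(1,t_0)$ are positive.
\end{enumerate}
\end{Lemma}
{\bf Proof.}
1. For $x_-(t)<x<x_+(t)$, the kernel has two positive roots $a<b$, which merge at both ends of this interval. If $a\le|y|\le b$, then
$$|tP(x,y)|\le tP(x,|y|)\le1 .$$
As the vertical moves have g.c.d.\ $1$, the equality $tP(x,y)=1$ forces $y$ to be $a$ or $b$. Hence, on the closed interval, the roots of $I\setminus\{a\}$ have modulus less than $a$, and those of $J\setminus\{b\}$ have modulus greater than $b$.

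At the merging points $K_{yy}\ne0$ and $K_x=-t\hat P'(x_\pm)\neq0$, so a small circle around $x_\pm$ exchanges $a$ and $b$. The inner loop follows the real axis from $1$ to $x_-(t_0)$, with small detours around the points of $\Sigma$, turns around $x_-(t_0)$, and comes back. The outer loop does the same with $x_+(t_0)$.

Now let $t$ describe the circle $|t|=t_0$. The points of $\Sigma$ are algebraic functions of $t$. For $t_0$ small, they neither collide nor meet the unit circle. We can therefore drag our two loops along. They end up as an inner and an outer loop that have the required property for $(a',b')$.

2. In~\eqref{lagrange}, the ratio of a small root to a large root tends to $0$, and the ratios of two small roots tend to the $m$th roots of unity. Since $\prod(1-\zeta)=m$, where the product runs over the $m$th roots of unity $\zeta\ne1$, we get $\lambda\to1/m$. Similarly $\mu\to1/M$. Thus $\nu$ tends to $mM$, which is at least $2$ when $h\ge3$.

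On the other hand, $\lambda$ and $\mu$ tend to $1$ when $a$ and $b$ merge. This happens when $x$ increases to $x_+(t)$ with $t$ fixed, and also when $t$ increases to $1/\hat P(1)$ with $x=1$. So $\nu$ depends on $x$ and on $t$. The same is true of its continuation $\nu'$.

3. Take $(x,t)=(1,t_0)$. For $a<y<b$, the series $S$ converges and $N=KS$ is positive. The series $S_{>0}=U/K$ is a rational function of $y$ with non-negative Taylor coefficients. It is not a polynomial, because repeating an up step gives a legal walk. By Pringsheim's theorem it has a positive pole, which can only be $b$. As $S_{\le0}$ is analytic at $b$, the fraction $N/K$ has a pole at $b$. Thus $N(b)\ne0$, and so $N(b)>0$. The argument for $a$ is symmetric.
\cqfd

Let $\sigma_{\rm in}$ and $\sigma_{\rm out}$ be the two loops attached to $(a,b)$, and let $\tau=\sigma_{\rm in}\sigma_{\rm out}$. This loop fixes $a$, $b$ and the sets $I$, $J$, hence also $g$ and $\nu$. By~\eqref{monodromy},
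\begin{equation}\label{tau}
\tau^jN=g^jN\qquad(j\in\zs).
\end{equation}
In the same way we obtain a loop $\tau'$ associated with $g'$.

\section{Real avoidance: the classification}\label{sec:class}

\begin{Theorem}[Walks that neither touch nor cross the half-line]\label{thm:real}
Let $S(x,y;t)$ be the \gf\ of legal walks, and let $h$ be the difference between the largest and the smallest vertical move.
\begin{enumerate}
\item If $h=2$, then $S$ is algebraic.
\item If $h=3$, then $S$ is D-finite neither in $x$ nor in $t$, but it is D-algebraic in $x$. For every small $t>0$, each non-zero coefficient of $KS$ has a logarithmic derivative that is a D-finite function of $x$.
\item If $h\ge4$, then $S$ is D-transcendental in $x$ and in $t$.
\end{enumerate}
\end{Theorem}
The steps $(\pm1,2),(\pm1,-1)$, studied in~\cite{BM} under the vertex convention, belong to the second class. The knight belongs to the third.

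\medskip\noindent
{\bf Proof.}
When $h=2$, no step jumps over the axis, and the two conventions coincide. The result is then in~\cite[Section~7]{BM}, whose proof is not affected by weights.

\medskip\noindent
\emph{The series is not D-finite when $h\ge3$.}
By~\eqref{values} and~\eqref{tau}, the loop $\tau^{2j}$ multiplies the non-zero germ $N(a)$ by $\nu^j$. Since $\partial\nu\neq0$, these branches are linearly independent over the constants. Hence $N(a)$ is not D-finite. As $a$ is algebraic, some coefficient of $N$ is not D-finite.

\medskip\noindent
\emph{The case $h=3$.}
There are three subsets of $m$ roots, and any two of them differ by an exchange. Moreover $\cV$ has dimension $2$, so that $\Pi=\cV$ for every exchange. By Lemma~\ref{lem:exchange}, each map $G_{I_1}G_{I_2}^{-1}$ has a scalar square. Modulo scalars, these maps therefore generate a group with two generators $u_1,u_2$ such that $u_1^2=u_2^2=(u_1u_2)^2=1$. This group has order at most $4$.

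Consequently, there is a subgroup of finite index of the group of loops whose elements fix all roots and satisfy $\sigma N=\kappa_\sigma N$, with $\kappa_\sigma$ a rational function of $x$, $t$ and the roots. This subgroup is finitely generated, and $\sigma\mapsto\partial_x\kappa_\sigma/\kappa_\sigma$ is additive on it.

Set $t=t_0$, and let $N_i$ be a non-zero coefficient of $N$. We have just shown that the branches of $\partial_xN_i/N_i$ span a finite dimensional space over $\cs$. The Wronskian of a basis provides a monic linear differential equation for this space, with single-valued coefficients. Near a point of $\Sigma$, each branch of $N$ is a combination of the coefficients of $N$ or of $f$, with algebraic coefficients. It is thus a convergent Puiseux series. Hence the coefficients of the equation are meromorphic on the sphere, that is, rational.

So $N_i$ is D-algebraic in $x$ for each small $t>0$. Uncountably many values of $t$ lead to equations that involve the same finite set of monomials in $x,N_i,\partial_xN_i,\ldots$ The Wronskian of these monomials vanishes for all these values of $t$, hence identically. Therefore $N_i$ is also D-algebraic in $x$ when $t$ is an indeterminate.

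\medskip\noindent
\emph{The case $h\ge4$.}
Assume that all coefficients of $N$ are D-algebraic with respect to $\partial$. We first prove that
\begin{equation}\label{commute}
pp'N=p'pN .
\end{equation}
Choose $k\ge1$ such that $\tau_1=\tau^{2k}$ and $\tau_2=(\tau')^{2k}$ fix all roots. With $\nu_1=\nu^k$ and $\nu_2=(\nu')^k$, these loops send $N$ to $T_1N$ and $T_2N$, where
$$T_1=1+(\nu_1-1)p,\qquad T_2=1+(\nu_2-1)p'.$$
For $j\in\zs$, let $p_j=T_2^jpT_2^{-j}$. The loop $\tau_2^{-j}\tau_1\tau_2^j$ fixes all roots, sends $N$ to $N+(\nu_1-1)p_jN$, and multiplies $p_jN$ by $\nu_1$. We apply the second case of Lemma~\ref{lem:lin} to each coefficient of $N$. The corresponding coefficient of $p_jN$ is then killed by a non-zero operator $\cL=l_r\partial^r+\cdots+l_0$, with $l_r\ne0$, that does not depend on $j$.

Now
$$p_jN=v_0+\nu_2^{\,j}v_++\nu_2^{-j}v_-,\qquad v_+=p'p(1-p')N,\qquad v_-=(1-p')pp'N,$$
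with $v_0$ independent of $j$. For any germ $v$, the quantity $\cL(\nu_2^{\pm j}v)$ is $\nu_2^{\pm j}$ times a polynomial in $j$, in which the coefficient of $j^r$ is $l_r(\pm\partial\nu_2/\nu_2)^rv$. As $\partial\nu_2\ne0$, this forces $v_+=v_-=0$. Since $v_+-v_-=p'pN-pp'N$, we have proved~\eqref{commute}.

Next, $p'$ is injective on $\Pi$. Indeed, $p'v=0$ means that $v(a')=v(b')=0$. The determinant $e_a(a')e_b(b')-e_a(b')e_b(a')$ is non-zero, because $(a,b)\neq(a',b')$ makes its first term vanish, whereas its second term does not vanish by~\eqref{lagrange}.

Let $v=pN\in\Pi$. By~\eqref{commute}, $p'v$ lies in $\Pi$, and it has the same image as $v$ under $p'$. Hence $v=p'v$, so that
$$pN\in\Pi\cap\Pi'.$$
Recall that $pN$ agrees with $N$ at $a$ and $b$. In particular it is non-zero. We now compute $\Pi\cap\Pi'$ using~\eqref{relation}, which involves all $h$ roots.
\begin{itemize}
\item If $m,M\ge2$ and $h\ge5$, then $e_a,e_b,e_{a'},e_{b'}$ are independent. So $\Pi\cap\Pi'=0$, a contradiction.
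\item If $m=M=2$, then $\Pi\cap\Pi'$ is spanned by $e_a-e_b$. Hence $N(a)/N(b)=(1-\mu)/(\lambda-1)$. At $(1,t_0)$ this is close to $-1$, which contradicts the positivity of $N(a)$ and $N(b)$.
\item If $m=1$ and $M\ge3$, then $\Pi\cap\Pi'$ is spanned by $e_a=1$. Hence $N(a)=N(b)$. Continue this identity along $\sigma_{\rm in}$, which exchanges $a$ and $b$ and sends $N$ to $gN$. By~\eqref{values}, we get $N(a)/\mu=N(b)/\lambda$, so $\lambda=\mu$. But $\lambda=1$, while $\mu$ is close to $1/M$.
\end{itemize}
The case $M=1$, $m\ge3$ follows from the last one by reflection in the $x$-axis.
\cqfd

\section{Higher dimensions}\label{sec:high}

From now on $d\ge3$, and we adopt the convention of~\cite[Section~9.4]{BM}: no vertex of the walk, except the first, may lie on $\cH$. Let $S(x,y;t)$ count these walks, and let $S_0(x;t)$ count those that end on the $x$-axis. Let $L(t)$ count the \emph{loops}, that is, the walks that end at the origin and have no vertex on the open negative $x$-axis. Finally, let
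$$B(x;t)=[y^0]\,\frac1K$$
count all walks that end on the $x$-axis. This series is D-finite~\cite{Lipshitz}. It is proved in~\cite[Sections~4, 5 and 9.4]{BM} that
\begin{equation}\label{solution}
\log L=[x^0]\log B,\qquad \log S_0=[x^{>0}]\log B,\qquad S=\frac{S_0}{KB},
\end{equation}
and that $B/S_0$ counts a family of walks that end on $\cH$. Weights play no role in these proofs.

We rescale the variables so that the minimum of $P$ is $1$, and is reached at $(1,\ldots,1)$. For $|t|<1$, the series $S_0$ is then holomorphic for $|x|\le1$, and $B/S_0$ is holomorphic for $|x|\ge1$. On the unit circle, $\re B>0$, because $\re K>0$ on the unit torus.

\subsection{The singularity of $B$}

Put $D=d-1$, $E=1/t$ and $\epsilon=E-\hat P(x)$. For $x>0$ and $\epsilon>0$, define
$$\Vol(E)=\text{volume of }\{z\in\rs^D:P(x,e^z)\le E\},\qquad \delta(x;t)=E\,\frac{\partial\Vol}{\partial E}.$$
These sets are compact, with smooth boundary, and $\delta$ is analytic in $x$ and $t$. The following local computation is classical (see~\cite{Pham}).

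\begin{Lemma}\label{lem:local}
There exist a real constant $c\neq0$ and two functions $R$ and $u$, holomorphic near $(x,t)=(1,1)$, with $u(1,1)>0$, such that $\delta=\epsilon^{D/2-1}u$ and
$$B=R+c\,\delta\quad(D\text{ odd}),\qquad B=R+c\,\delta\log\epsilon\quad(D\text{ even}).$$
\end{Lemma}
{\bf Proof.}
We have
$$B=\frac{E}{(2\pi i)^{D}}\int_{i[-\pi,\pi]^D}\frac{dz}{E-P(x,e^z)} .$$
As $\St$ generates $\zs^d$, the denominator at $x=E=1$ vanishes only for $z=0$. The Morse lemma with a parameter gives holomorphic coordinates $\zeta$ near this point, real when $x$ and $z$ are real, such that $P(x,e^z)=\hat P(x)+\sum\zeta_i^2$. Write $dz=\mathcal J(\zeta,x)\,d\zeta$. Integration over real spheres gives
$$\frac{\partial}{\partial v}\int_{|\zeta|^2\le v}\mathcal J(\zeta,x)\,d\zeta=v^{D/2-1}j(v,x),$$
with $j$ holomorphic and $j(0,1)>0$. Thus $\delta=E\,\epsilon^{D/2-1}j(\epsilon,x)$.

Near $z=0$, deform the integration cycle onto a ball of small radius $\varrho$ in $\{\zeta\in i\rs^D\}$. The rest of the cycle contributes a function holomorphic at $(1,1)$. The ball contributes
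$$\frac{E}{(2\pi)^{D}}\int_0^{\varrho^2}\frac{v^{D/2-1}j(-v,x)}{\epsilon+v}\,dv .$$
Replacing $j(-v,x)$ by $j(\epsilon,x)$ changes this by a holomorphic function. Finally, up to a holomorphic function, $\int_0^{\varrho^2}v^{D/2-1}dv/(\epsilon+v)$ is a non-zero multiple of $\epsilon^{D/2-1}$ if $D$ is odd, and of $\epsilon^{D/2-1}\log\epsilon$ if $D$ is even.
\cqfd

\subsection{Differential transcendence}

\begin{Theorem}[Dimension at least three]\label{thm:high}
For every $d\ge3$ and every set of steps, the series $S_0(x;t)$ and $S(x,y;t)$ are D-transcendental in $t$.
\end{Theorem}
{\bf Proof.}
By~\eqref{solution}, it suffices to treat $F=\partial_t\log S_0$. Assume that $F$ is D-algebraic in $t$.

Take $t_0<1$ close to $1$. Let $\sigma_{\rm in}$ and $\sigma_{\rm out}$ be the loops that start from $x=1$, follow the real axis, and turn counterclockwise around $x_-(t_0)$ and $x_+(t_0)$ respectively. Along each of them, $\epsilon$ turns once around $0$. By Lemma~\ref{lem:local}, they act in the same way on $B$ and $\delta$, and send $B$ to
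$$B^*=B+c^*\delta,\qquad c^*\neq0 .$$
The first loop fixes $S_0$, and the second fixes $B/S_0$. Hence $\sigma_{\rm out}\sigma_{\rm in}^{-1}$ fixes $B$ and $B^*$, and multiplies $S_0$ by $B^*/B$. By the first case of Lemma~\ref{lem:lin}, the germ
$$\omega=\partial_t\log(B^*/B)$$
is killed by a non-zero operator in $\partial_t$ whose coefficients are meromorphic for $|x|\le1$ and $|t|<1$.

Fix a generic real $x$ slightly less than $1$, and continue $\omega$ along the real axis towards $t=0$. The coefficients of the operator are single-valued near $t=0$. So the branches of $\omega$ obtained by turning around $t=0$ span a finite dimensional space. We now show that they do not.

The function $B$ is a period of a rational differential form depending on $t$. It therefore satisfies a linear differential equation whose singularities are regular, with rational exponents~\cite{Katz}. The function $B^*$ is the continuation of $B$ around $t=1/\hat P(x)$, and satisfies the same equation. Thus, near $t=0$,
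$$B^*=\sum_{i=0}^r\beta_i(t)\log^it,\qquad\beta_r\ne0,$$
where the $\beta_i$ are convergent Puiseux series.

We claim that $r\ge1$. Otherwise $\delta$ would be a Puiseux series, and $\Vol$ would be the sum of a Puiseux series and a multiple of $\log t$. But the set $\{z:P(x,e^z)\le E\}$, divided by $\log E$, tends to the polytope polar to the convex hull of the steps projected on $\rs^D$. Hence $\Vol\sim C\log^DE$ with $C>0$, and $D\ge2$. This proves the claim.

It follows that $\omega$ is a rational function of $\log t$ over the field of Puiseux series. Let $\xi$ be a root of $\sum_i\beta_iX^i$ in this field, with multiplicity $n$. Then $\omega$ has a pole at $\log t=\xi$, with residue $n(1/t-d\xi/dt)$. This residue is non-zero, since the derivative of a Puiseux series has no term in $1/t$.

Let $k$ be a common ramification index of the $\beta_i$. Turning $kj$ times around $0$ fixes the $\beta_i$ and adds $2\pi ikj$ to $\log t$. In any finite family of these translates of $\omega$, an extreme one has a pole that the others do not have. As $\log t$ is transcendental over the field of Puiseux series, the translates are linearly independent. This is the required contradiction.
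\cqfd

\noindent{\bf Remark.} The argument stops working for $d=2$, as it should. The volume then grows like $\log E$, and $\delta$ is algebraic.

\section{Counting by length in dimension three}\label{sec:three}

We keep the notation of the previous section, with $d=3$.

\begin{Theorem}[Length \gf s]\label{thm:three}
For every set of steps in $\zs^3$, the series $L(t)$ is D-transcendental. So are the univariate series $S_0(x_1;t)$ and $S(x_1,y_1,y_2;t)$, for all positive real numbers $x_1,y_1,y_2$. In particular, the series~\eqref{cubic} satisfies no algebraic differential equation.
\end{Theorem}

The proof requires the following part of \'Ecalle's theory~\cite{Ecalle}. Complete proofs can be found in~\cite[Chapter~6]{MS}, where $\mathcal R$ is the algebra of simple $\frac12\zs$-resurgent series.

\begin{Propo}[\'Ecalle]\label{prop:ecalle}
There exist a subalgebra $\mathcal R$ of $\cs[[1/\ell]]$, stable under $d/d\ell$, and $\cs$-linear derivations $\Delta_\omega$ of $\mathcal R$, indexed by $\omega\in\frac12\zs\setminus\{0\}$, with the following properties. First,
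$$\Delta_\omega\frac{d}{d\ell}=\Big(\frac{d}{d\ell}-\omega\Big)\Delta_\omega .$$
Second, let $\beta$ be meromorphic on $\cs$, with only simple poles, all in $\frac12\zs\setminus\{0\}$. Then the series
$$\tilde\beta=\sum_{n\ge0}\beta^{(n)}(0)\,\ell^{-n-1}$$
belongs to $\mathcal R$, and $\Delta_\omega\tilde\beta=2\pi i\operatorname{Res}_\omega\beta$.
\end{Propo}

The next lemma is a direct consequence, typical of that theory.

\begin{Lemma}\label{lem:alien}
If such a function $\beta$ has infinitely many poles, then $\tilde\beta$ satisfies no algebraic differential equation with constant coefficients.
\end{Lemma}
{\bf Proof.}
Take an equation $Q[\tilde\beta]=0$ of minimal total degree, and apply $\Delta_\omega$, where $\omega$ is a pole of $\beta$. We obtain
$$\sum_i(-\omega)^i\,\frac{\partial Q}{\partial Z_i}[\tilde\beta]=0 .$$
This polynomial in $\omega$ has infinitely many roots, so all its coefficients vanish. This contradicts the minimality of $Q$.
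\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:three}.}
Our normalizations send positive values of the variables to positive values, so we may keep them. For $|t|<1$, consider
$$\Lambda(t)=\frac1{2\pi i}\oint_{|x|=1}r(x)\log B(x;t)\,dx,\qquad\text{where}\quad r=\frac1x\quad\text{or}\quad r=\frac1{x-x_1}-\frac1x .$$
If $x_1=1$, we take a principal value. By~\eqref{solution}, the first choice of $r$ gives $\log L$. With the second choice and $t$ small, $\log S_0(x_1;t)-\Lambda$ equals $0$, $\frac12\log B(1;t)$ or $\log B(x_1;t)$, according as $x_1<1$, $x_1=1$ or $x_1>1$. Since $B$ is D-finite and $S=S_0/(KB)$, it suffices to prove that $\Lambda$ is D-transcendental.

\medskip\noindent
\emph{Localization.}
Let $s=1/t-1$. Near $x=1$, define a coordinate $\theta$ by $\hat P(x)=1-\theta^2$, so that $\epsilon=s+\theta^2$. The unit circle is tangent to the real $\theta$-axis.

Write $r(x)\,dx=\rho(\theta)\,d\theta$. The function $\rho$ has at most a simple pole at $0$, so its even part is holomorphic. This even part is not identically zero. Indeed, if $r$ is regular at $1$, then $\rho(0)\ne0$. If $x_1=1$ and $\rho$ were odd, the primitive $\log|1-1/x|$ of $r$ would take the same value at $x_-(t)$ and $x_+(t)$, which correspond to $\theta=\pm i\sqrt s$. We would then have $1/x_-(t)+1/x_+(t)=2$ for $t$ close to $1$, hence on all of $(0,1)$. This fails as $t\to0$.

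By Lemma~\ref{lem:local} with $D=2$, we have
$$B=-cu\log(1/q),\qquad q=\epsilon\,e^{\chi(\theta,s)},$$
where $\chi=R/(cu)$ is holomorphic at $(0,0)$. At the points $(x,1)$ with $|x|=1$ and $x\neq1$, the function $B$ is holomorphic and has a positive real part. We deform the circle near $x=1$ onto a real segment $-\eta\le\theta\le\eta$, with $\eta$ so small that $|q|<1/2$. For $s$ small and $\re s>0$, this gives
$$2\pi i\Lambda=H(s)\pm\int_{-\eta}^{\eta}\rho(\theta)\log\log(1/q)\,d\theta,$$
with $H$ holomorphic at $0$. We orient $\theta$ so that the sign is $+$. Frullani's formula $\log X=\int_0^\infty(e^{-z}-e^{-zX})\,dz/z$ now yields
\begin{equation}\label{frullani}
2\pi i\Lambda=H(s)+\int_0^\infty\big(e^{-z}\Phi(0,s)-\Phi(z,s)\big)\frac{dz}z,\qquad
\Phi(z,s)=\int_{-\eta}^\eta\phi(\theta,s,z)\,(s+\theta^2)^z\,d\theta,
\end{equation}
where $\phi$ is the even part, in $\theta$, of $\rho\,e^{z\chi}$.

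\medskip\noindent
\emph{The first singular term.}
The function $\phi$ is holomorphic, and its Taylor expansion reads
$$\phi=e^{z\chi(0,0)}\sum_{i,j\ge0}\phi_{i,j}(z)\,\theta^{2i}s^j,$$
where the $\phi_{i,j}$ are polynomials. For $z\notin\frac12+\zs$, we have
\begin{equation}\label{beta}
\int_{-\eta}^\eta\theta^{2i}(s+\theta^2)^z\,d\theta=\gamma_i(z)\,s^{z+i+1/2}+(\text{holomorphic in }s),\qquad
\gamma_i(z)=\frac{\Gamma(i+\frac12)\,\Gamma(-z-i-\frac12)}{\Gamma(-z)} .
\end{equation}
For $\re z<-i-\frac12$, this follows by integrating over $\rs$ and expanding the two tails in powers of $s$. It extends to the other values of $z$ by continuation. Define
$$b_w(z)=e^{z\chi(0,0)}\sum_{i+j=w}\phi_{i,j}(z)\gamma_i(z).$$
Each $\gamma_i$ has a simple zero at $z=0$. Moreover $\phi(\theta,s,0)$ is the even part of $\rho$, which does not depend on $s$. Thus $b_w(0)=0$ and $b_w'(0)=\phi_{w,0}(0)\gamma_w'(0)$, and the latter is non-zero for some $w$. From now on, $w$ is the smallest index such that $b_w$ is not identically zero.

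We claim that, as $s\to0$ with $\re s>0$,
\begin{equation}\label{Phi}
\Phi(z,s)=(\text{polynomial in $s$ of degree}\le w)+b_w(z)\,s^{z+w+1/2}+O(s^{w+1}).
\end{equation}
The estimate is locally uniform for $\re z>-\frac12$ and $z\notin\frac12+\zs$, and each of the three terms is holomorphic in $z$. Indeed, the terms of $\phi$ with $i+j\le w$ are handled by~\eqref{beta}. Since $|s|+\theta^2=O(|\epsilon|)$, the rest of $\phi$ contributes an integrand whose $(w+1)$st derivative in $s$ is $O(|\epsilon|^{\re z})$. The integral of this derivative is bounded, and Taylor's formula applies.

In~\eqref{frullani}, deform the path of $z$ into the segment from $0$ to $z_1=w+1+i$, followed by a horizontal half-line. On the half-line, the derivatives of $\Phi$ in $s$ up to order $w+1$ are bounded, and decay exponentially in $z$ because $|q|<1/2$. Also $\Phi(0,s)$ is holomorphic in $s$. So the half-line contributes a polynomial of degree at most $w$, plus $O(s^{w+1})$. On the segment we use~\eqref{Phi}. The division by $z$ is harmless, because the estimate is uniform in a neighbourhood of $z=0$. With $\ell=\log(1/s)$ and $\beta(z)=b_w(z)/z$, we obtain a polynomial $H_0$ such that
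$$\psi(\ell):=\frac{H_0(s)-2\pi i\Lambda}{s^{w+1/2}}=\int_0^{z_1}e^{-z\ell}\beta(z)\,dz+O(s^{1/2}).$$
By Watson's lemma, $\psi$ has the asymptotic expansion $\tilde\beta$ of Proposition~\ref{prop:ecalle} as $\re\ell\to+\infty$. This holds in the strip $|\operatorname{Im}\ell|<\pi/2$, so the expansion can be differentiated term by term.

\medskip\noindent
\emph{Conclusion.}
Assume that $\Lambda$ is D-algebraic. Then
$$Q(s^{1/2};\psi,d\psi/d\ell,\ldots)=0$$
for some non-zero polynomial $Q$, which we may take not divisible by $s^{1/2}$. As $s^{1/2}=e^{-\ell/2}$ is smaller than every power of $1/\ell$, the series $\tilde\beta$ satisfies the non-trivial equation $Q(0;\tilde\beta,d\tilde\beta/d\ell,\ldots)=0$.

However, $\beta$ is meromorphic on $\cs$, and all its poles are simple and lie in $\frac12+\zs$. Since each $\gamma_i/\gamma_0$ is rational, $\beta$ is the product of an exponential, a non-zero rational function, and $\Gamma(-z-\frac12)/\Gamma(-z)$. It thus has infinitely many poles, and this contradicts Lemma~\ref{lem:alien}.
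\cqfd

\section{Further directions}\label{sec:further}

\subsection{Forgetting the endpoint}
Theorems~\ref{thm:real} and~\ref{thm:high} deal with series in which $x$ is an indeterminate. We have obtained a statement on the length \gf\ only in dimension three, where $B$ diverges logarithmically. We expect the length \gf\ to be D-transcendental in all dimensions $d\ge4$, and for real avoidance with $h\ge4$, but we have no proof.

\subsection{The intermediate class}
For $h=3$, the monodromy of $N$ is finite up to scalars. This suggests an explicit solution in terms of abelian integrals. We do not know whether these models are D-algebraic in $t$. The answer might depend on the shape of the steps, which determines how a walk can pass the tip of the half-line.

\subsection{Other obstacles}
In dimension three, one could forbid a walk to cross a half-plane. One could also ask for real avoidance of a half-line, which leads to a matrix problem whose entries are D-finite rather than algebraic. Are there counterparts of Lemma~\ref{lem:exchange} for these models, and is their nature again governed by a single integer?

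\begin{thebibliography}{99}

\bibitem{BBM} A. Bostan, M. Bousquet-M\'elou and S. Melczer, Counting walks with large steps in an orthant, \emph{J. Eur. Math. Soc.} 23 (2021), 2221--2297.

\bibitem{BM} M. Bousquet-M\'elou, Walks on the slit plane: other approaches, \emph{Adv. in Appl. Math.} 27 (2001), 243--288. Section numbers refer to arXiv:math/0104111.

\bibitem{BMM} M. Bousquet-M\'elou and M. Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem{BMS} M. Bousquet-M\'elou and G. Schaeffer, Walks on the slit plane, \emph{Probab. Theory Related Fields} 124 (2002), 305--344.

\bibitem{DHRS} T. Dreyfus, C. Hardouin, J. Roques and M. F. Singer, On the nature of the generating series of walks in the quarter plane, \emph{Invent. Math.} 213 (2018), 139--203.

\bibitem{Ecalle} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, I}, Publ. Math. d'Orsay, 1981.

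\bibitem{HS} C. Hardouin and M. F. Singer, Differential Galois theory of linear difference equations, \emph{Math. Ann.} 342 (2008), 333--377.

\bibitem{Hurd} R. A. Hurd, The Wiener--Hopf--Hilbert method for diffraction problems, \emph{Canad. J. Phys.} 54 (1976), 775--780.

\bibitem{Katz} N. M. Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, \emph{Publ. Math. IH\'ES} 39 (1970), 175--232.

\bibitem{KAMR} A. Kisil, I. D. Abrahams, G. Mishuris and S. Rogosin, The Wiener--Hopf technique, its generalisations and applications: constructive and approximate methods, arXiv:2107.06088.

\bibitem{KR} I. Kurkova and K. Raschel, On the functions counting walks with small steps in the quarter plane, \emph{Publ. Math. IH\'ES} 116 (2012), 69--114.

\bibitem{Lawler} G. F. Lawler, \emph{Intersections of random walks}, Birkh\"auser, 1991.

\bibitem{Lipshitz} L. Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J. Algebra} 113 (1988), 373--378.

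\bibitem{MS} C. Mitschi and D. Sauzin, \emph{Divergent series, summability and resurgence I}, Lecture Notes in Math. 2153, Springer, 2016.

\bibitem{Pham} F. Pham, \emph{Singularities of integrals}, Universitext, Springer, 2011.

\bibitem{Rubey} M. Rubey, Transcendence of generating functions of walks on the slit plane, arXiv:math/0405188.

\bibitem{SD} A. V. Shanin and E. M. Doubravsky, Criteria for commutative factorization of a class of algebraic matrices, arXiv:1211.4424.

\end{thebibliography}

\end{document}
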